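# COEXISTING STRANGE ATTRACTORS IN THE NEWTON–LEIPNIK SYSTEM: AN ASYMPTOTIC PEAK-TO-PEAK MAP AND CONSTANT CONTROL

Claude

*Autonomous unpublished manuscript*

## Abstract

Strange attractors of the Newton–Leipnik system have so far been observed numerically, at most a few at a time. We prove, without computer assistance, that they exist and that under constant control there is no bound on how many coexist. Fix a small damping $\alpha\ge0$. The uncontrolled system has two strange attractors carrying physical SRB measures for a set of $\beta$ of positive lower density at $\beta=0$. For every small $\beta>0$, a positive-measure set of constant controls of size $O(\beta)$ gives at least $c\beta^{-1/2}$ coexisting strange attractors. A further change of the control by $O(\beta^2)$ gives as many stable periodic orbits. The proofs rest on an asymptotic formula for the peak-to-peak map, valid together with all its derivatives.

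## 1 Introduction

Since Lorenz [1], plotting each maximum of a variable against the previous one has been a standard way to recognise chaos in a dissipative flow. Such a plot cannot distinguish a strange attractor from a long stable cycle. Nor can it show how many attractors are present.

Leipnik and Newton [2] obtained their system from the Euler equations of a rigid body with linear feedback, and observed two strange attractors at one parameter value. Lofaro [3] modelled the dynamics by interval maps, Marlin [4] established periodic orbits, and Richter [5] studied control. Rakshit, Saha and Roy Chowdhury [6] reported three further attractors, each at a different parameter value, and designed a controller from a simulated peak-to-peak map. The numerical evidence needs care: the three Lyapunov spectra in [6] all sum to $-0.901$, although the sum must equal the divergence, which differs in the three cases. To our knowledge, the existence of a strange attractor in this system has not been proved.

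For other concrete families, Benedicks and Palmisano [7] proved that two strange attractors coexist in the Hénon map. Caby [8] recently obtained one in the Rössler flow, with computer assistance. Colli [9] obtained infinitely many, but by perturbations that leave any prescribed family.

We prove existence for the Newton–Leipnik system, and show that under constant control the number of coexisting strange attractors grows at least like $\beta^{-1/2}$. For small $\beta$ the motion alternates between fast bursts and slow drift along the $x_3$-axis. The peak-to-peak map is then a smooth entry–exit map plus a rapidly oscillating logarithmic term. At a fold of the smooth part, the same chaotic window is repeated over order $\beta^{-1/2}$ consecutive oscillations.

Several ingredients come from earlier work. The closest is that of Fowler and McGuinness [10], who derived a map with many cusps for the Lorenz equations by formal matched asymptotics. Cycles through a line of equilibria appear in Kokubu and Roussarie [11], and entry–exit maps are treated in [12]. Our rescaling to the quadratic family follows the usual pattern [13], and the SRB measures come from a theorem of Berger [14].

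## 2 Formulation

### 2.1 Analysis of Chaos

With a constant control $u$ placed in the third equation, as in [6], the system is

$$\dot x_1=-\alpha x_1+x_2+10x_2x_3,\qquad \dot x_2=-x_1-0.4x_2+5x_1x_3,\qquad \dot x_3=\beta x_3-5x_1x_2-u. \tag{2.1}$$

It is invariant under $S(x_1,x_2,x_3)=(-x_1,-x_2,x_3)$. By a *strange attractor* we mean the support of an ergodic SRB measure whose Lyapunov exponents have signs $(+,0,-)$ and whose basin has positive volume. *Coexisting* attractors are pairwise disjoint.

There is $\alpha_0>0$ such that, for each $\alpha\in[0,\alpha_0)$, the following two theorems hold with some constants $c,\beta_0>0$.

**Theorem 1.** *Let $u=0$.*

*(a) For each $\beta_1<\beta_0$, the set of $\beta\in(0,\beta_1)$ for which (2.1) has two coexisting strange attractors, exchanged by $S$, has measure at least $c\beta_1$.*

*(b) There are intervals accumulating at $\beta=0$ in which a residual set of $\beta$ gives infinitely many stable periodic orbits.*

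**Theorem 2.** *For every $\beta\in(0,\beta_0)$ there is a set $U_\beta\subset(-\beta/10,0)$, of measure at least $c\beta^2$, such that for each $u\in U_\beta$ system (2.1) has at least $c\beta^{-1/2}$ coexisting strange attractors. Moreover, there is $\Delta_\beta=O(\beta^2)$ such that, for each $u\in U_\beta$, the control $u+\Delta_\beta$ gives at least $c\beta^{-1/2}$ stable periodic orbits.*

Put $X=\sqrt{50}\,x_1$, $Y=-\sqrt{50}\,x_2$, $q=-10x_3$, $\nu=-10u/\beta$ and $v=(X,Y)$. Then

$$\dot v=A(q)v,\qquad \dot q=\beta(q-\nu)-XY,\qquad A(q)=\begin{pmatrix}-\alpha&q-1\\ (q+2)/2&-0.4\end{pmatrix}. \tag{2.2}$$

The eigenvalues of $A(q)$ are $-\sigma\pm\sqrt{Q(q)}$, where

$$\sigma=\tfrac12(0.4+\alpha),\qquad d=\tfrac12(0.4-\alpha),\qquad Q=d^2+\tfrac12(q-1)(q+2).$$

Let $\tau$ be the larger root of $Q$. For $\alpha=0$ we have $0.97<\tau<0.98$. Let $\lambda(q)=-\sigma+\sqrt{\max(Q,0)}$ be the largest real part of an eigenvalue. For $0\le q<\tau$ put $\omega=\sqrt{-Q}$. For $q>\tau$ let $v_\pm(q)$ be the eigenvectors for $-\sigma\pm\sqrt Q$ with second component $1$.

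At $\beta=0$ the $q$-axis consists of equilibria. We first find where an orbit leaving the axis at height $h$ comes back to it.

**Lemma 1.** *Let $\beta=0$, let $\alpha$ be small and let $h\in I=[1.05,1.95]$. The unstable separatrix of $(0,0,h)$ tangent to $v_+(h)$ converges to a point $(0,0,J(h))$. The function $J$ is analytic in $(h,\alpha)$, equals $2-h$ at $\alpha=0$, and satisfies $J'<0$ and $0<J<\tau$.*

*Proof.* At $\alpha=0$ the function $X^2+(q-1)^2$ is conserved, and

$$\frac{d}{dt}\big(2Y^2+(q+2)^2\big)=-1.6\,Y^2 .$$

So the separatrix is bounded and has $0<q<2$. By LaSalle's principle $Y=0$ on its limit set, and invariance then forces $X=0$. The conserved quantity leaves only $q=h$ and $q=2-h$. The first is excluded because $2Y^2+(q+2)^2$ has strictly decreased.

Since $2-h<\tau$, the axis is normally attracting at the limit point. Nearby orbits, also for nearby complex $(h,\alpha)$, therefore converge to it uniformly and exponentially. Their limit is holomorphic in $(h,\alpha)$, and the inequalities follow by continuity. ∎

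For $\nu<q_1<\tau<q_2$ define the accumulated growth and rotation along the axis by

$$\Lambda(q_1,q_2,\nu)=\int_{q_1}^{q_2}\frac{\lambda(s)}{s-\nu}\,ds,\qquad \Omega(q_1,\nu)=\int_{q_1}^{\tau}\frac{\omega(s)}{s-\nu}\,ds .$$

Both are analytic. Set

$$D(h,\nu)=\Lambda(J(h),h,\nu),\qquad \Theta(h,\nu)=\Omega(J(h),\nu).$$

The equation $D=0$ says that an orbit landing at $J(h)$ regains its amplitude exactly at $h$.

**Lemma 2.** *For small $\alpha$ the following hold, in each case with $h_*$ interior to $I$.*

*(i) There is $h_*$ with $D(h_*,0)=0$ and $D_h(h_*,0)\ne0$.*

*(ii) There is $(h_*,\nu_*)$ with $0<\nu_*<J(h_*)$ at which $D=D_h=0$ and $D_\nu<0$.*

*Proof.* At $\alpha=0$,

$$D(h,0)=\int_\tau^h g(s)\,ds-0.2\log\frac{h}{2-h},\qquad g(s)^2=\frac{s^2+s-1.92}{2s^2},\quad g\ge0 .$$

The function $g$ increases on $[\tau,2]$ and is less than $0.715$ there. Squaring verifies the following bounds.

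| $s$ | 1 | 1.1 | 1.2 | 1.3 | 1.4 | 1.5 | 1.6 |
|---|---|---|---|---|---|---|---|
| $g(s)\ge$ | 0.2 | 0.4 | 0.5 | 0.56 | 0.6 | 0.63 | 0.66 |

The left Riemann sum gives
$$D(1.7,0)>0.355-0.2\log(17/3)>0 .$$
On $[\tau,1.05]$ we have $Q\le1.52(s-\tau)$, so
$$D(1.05,0)<\tfrac23\sqrt{1.52}\,(0.08)^{3/2}/0.97-0.02<0 .$$
Also
$$D(1.95,0)<0.715\cdot0.98-0.2\log39<0 .$$
Finally, for $h\ge1.7$,
$$D_h(h,0)=g(h)-\frac{0.2}{h}-\frac{0.2}{2-h}<0.715-0.1-0.666<0 .$$
These strict inequalities persist for small $\alpha$. They give (i), with $1.7<h_*<1.95$.

For (ii), let $q_+$ be the point of $(J(h),h)$ where $\lambda$ changes sign. Then

$$\partial_\nu\big[(q_+-\nu)D\big]=\int_{J(h)}^h\frac{\lambda(s)(q_+-s)}{(s-\nu)^2}\,ds<0,$$

and $D\to-\infty$ as $\nu\uparrow J(h)$. So for each $h$ in the compact set $\{h\in I:D(h,0)\ge0\}$, the function $D(h,\cdot)$ has a unique zero $\nu(h)\in[0,J(h))$. There $D_\nu<0$, so $\nu(h)$ is locally analytic.

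The maximum $\nu_*=\nu(h_*)$ is positive, because $\nu(1.7)>0$. Hence $D(h_*,0)>0$, and $h_*$ is an interior point of that set and of $I$. Thus $\nu'(h_*)=0$, which means $D_h(h_*,\nu_*)=0$. ∎

The smallness of $\alpha$ is used only in these two lemmas.

### 2.2 Peak-to-peak Dynamics

Fix either point $(h_*,\nu_*)$ from Lemma 2, with $\nu_*=0$ in case (i). Write $j_*=J(h_*)$ and $\lambda_*=\lambda(h_*)$. Unless arguments are shown, $\Theta$ and the derivatives of $\Theta$ and $D$ are evaluated at $(h_*,\nu_*)$. Define

$$L=\frac{(h_*-\nu_*)\Theta_h}{\lambda_*},\qquad k=1-\frac{(h_*-\nu_*)D_h}{\lambda_*}=-\frac{\sigma J'(h_*)(h_*-\nu_*)}{\lambda_*(j_*-\nu_*)} .$$

Both are positive because $J'<0$. We have $k\ne1$ in case (i) and $k=1$ in case (ii).

Let $\varepsilon\to0$ be a reference value of $\beta$, and put $\kappa=1/\beta$. Constants $C$ do not depend on $\varepsilon$. We use the section

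$$\Sigma:\qquad q=h,\qquad v=\varepsilon^2\big(v_+(h)+w\,v_-(h)\big),\qquad |h-h_*|<\varepsilon^{1/8},\quad |w|<1 .$$

The coordinate $h$ is, to leading order, the next peak of $q$. To obtain derivative estimates from Cauchy's inequality, we allow complex data in the polydisc

$$\mathcal D:\qquad |h-h_*|<\varepsilon^{1/8},\quad |\nu-\nu_*|<\varepsilon^{1/8},\quad |\beta-\varepsilon|<\varepsilon/2,\quad |w|<1 .$$

**Lemma 3 (the burst).** *There are a time $T=O(\log\frac1\varepsilon)$ and a real vector $v_*$ with $|v_*|\asymp\varepsilon^3$, both depending only on $\varepsilon$, such that uniformly on $\mathcal D$ the solution starting on $\Sigma$ satisfies*

$$q_1:=q(T)=J(h)+O(\varepsilon^{3/4}),\qquad v(T)=v_*+o(\varepsilon^3).$$

*Proof.* Fix a small $\rho>0$. Define $T_0$ by $\varepsilon^2e^{\lambda_*T_0}=\rho$, and put $T=T_0+3\sigma^{-1}\log\frac1\varepsilon$. We compare the solution with the $\beta=0$ separatrix of $(0,0,h)$, normalised by $v\sim\varepsilon^2e^{\lambda(h)t}v_+(h)$ as $t\to-\infty$. Its coordinates carry the subscript $0$. On $\mathcal D$ the eigenvalues vary by $O(\varepsilon^{1/8})=o(1/T)$.

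*Departure, $0\le t\le T_0$.* Evaluate $\lambda$, $\mu=\sqrt Q$ and $v_\pm$ at $h$. Write $v=\varepsilon^2e^{\lambda t}(\xi v_++\eta v_-)$, $q=h+\zeta$ and $E=\varepsilon^4e^{2\lambda t}$. Then

$$(\dot\xi,\dot\eta)=(0,-2\mu\eta)+\zeta\,\mathsf M(\xi,\eta),\qquad \dot\zeta=\beta(h+\zeta-\nu)-E\,H(\xi,\eta),$$

where the linear map $\mathsf M$ and the quadratic form $H$ have bounded coefficients. On the separatrix, $\xi_0-1$, $\eta_0$ and $\zeta_0$ are $O(|E|)$, and $|E|\le2\rho^2$. Put

$$\Delta(t)=\sup_{s\le t}\big(|\xi-\xi_0|+|\eta-\eta_0-we^{-2\mu s}|\big).$$

Since $\mu=\lambda+\sigma$, we have $\int|Ee^{-2\mu t}|\,dt=O(\varepsilon^4)$. While $\Delta\le1$, integration gives first

$$|\zeta-\zeta_0|\le C\varepsilon(1+t)+C|E(t)|\,\Delta(t),$$

and then

$$\Delta\le C\varepsilon T^2+C\rho^2\Delta .$$

For small $\rho$ this yields $\Delta=O(\varepsilon T^2)$. As $e^{-2\mu T_0}=O(\varepsilon^4)$, the solution at time $T_0$ is within $O(\varepsilon T^2)$ of the separatrix.

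*Landing, $T_0\le t\le T$.* Put $s=t-T_0$ and $A_1=A(J(h))$, and now write $v=e^{A_1s}V$ and $q=J(h)+\zeta$. Both eigenvalues of $A_1$ have real part $-\sigma+o(1/T)$. Hence

$$\dot V=\zeta\,\mathsf M(s)V,\qquad \dot\zeta=O(\varepsilon)+e^{-2\sigma s}H(s,V),$$

again with bounded linear and quadratic coefficients. On the separatrix $\zeta_0=O(e^{-\sigma s})$. So $V_0$ is bounded and converges as $s\to\infty$. Its limit is $V_*+o(1)$, where $V_*\ne0$ is the real limit belonging to $h=h_*$.

Let $Z(s)=\sup_{[0,s]}|\zeta-\zeta_0|$. While $Z\le\varepsilon^{3/4}$, the integral $\int|\zeta|\,ds$ is bounded, and Gronwall's inequality gives $|V-V_0|\le C(\varepsilon T^2+sZ)$. Therefore

$$Z(s)\le C\varepsilon T^2+C\int_0^s s'e^{-2\sigma s'}Z(s')\,ds' .$$

It follows that $Z=O(\varepsilon T^2)$ and $V-V_0=o(1)$. The lemma holds with $v_*=e^{A(j_*)(T-T_0)}V_*$. ∎

After the burst we use $q$ as the independent variable. As long as $|v|=O(\varepsilon^2)$, system (2.2) takes the form

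$$\frac{dv}{dq}=\Big(\frac{\kappa A(q)}{q-\nu}+R(q)\Big)v,\qquad R=O(\varepsilon^2). \tag{2.3}$$

From now on $\kappa=1/\varepsilon+O(1)$. Put $W(q)=(|q-\tau|+\varepsilon^{2/3})^{1/4}$.

**Lemma 4 (the slow passage).** *Let $q_1\to j_*$ and $\nu\to\nu_*$, and let $\operatorname{Re}q_2$ lie in a compact subset of $(\tau,2)$. Allow $q_1,q_2,\nu$ to have imaginary parts $O(\varepsilon)$. Solve (2.3) along the real axis, with vertical segments at the two ends, starting from $v(q_1)=v_1$. Then*

$$|v(q)|\le C\,W(q)^{-1}\big|e^{\kappa\Lambda(q_1,q,\nu)}\big|\,|v_1| \tag{2.4}$$

*along the way, and*

$$v(q_2)=e^{\kappa\Lambda}\Big\{\tfrac12\big(e^{i\kappa\Omega}\ell(v_1)+e^{-i\kappa\Omega}\bar\ell(v_1)\big)\,\phi(q_2)\,v_+(q_2)+o(|v_1|)\Big\}. \tag{2.5}$$

*Here $\ell$ is a fixed complex linear form that vanishes on no nonzero real vector, and $\bar\ell$ has the conjugate coefficients. The function $\phi$ is positive and continuous, is evaluated at $\operatorname{Re}q_2$, and satisfies $\phi(h_*)=1$.*

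*Proof.* First take real parameters and $R=0$. Put $r=\log(q-\nu)$, $b=(q+2)/2$ and $Y=e^{-\sigma\kappa r}\sqrt b\,U$, and let primes denote $d/dr$. Eliminating $X$ gives

$$U''=(\kappa^2f+f_1)U,\qquad f=Q+\frac{d\,b'}{\kappa b},\qquad f_1=\Big(\frac{b'}{2b}\Big)^2-\Big(\frac{b'}{2b}\Big)' .$$

The vector $e^{\sigma\kappa r}v$ is related to $(U,U'/\kappa)$ by a bounded matrix with bounded inverse. The function $f$ has one simple zero, at $q=\tau+O(\varepsilon)$.

Let $z$ be the regular solution of $zz'^2=f$ that vanishes at this zero. Olver's turning-point theorem [15, Ch. 11, Theorem 3.1] gives two solutions approximated by

$$(z/f)^{1/4}\mathrm{Bi}(\kappa^{2/3}z)\qquad\text{and}\qquad (z/f)^{1/4}\mathrm{Ai}(\kappa^{2/3}z).$$

The errors are $O(1/\kappa)$ relative to the envelopes of the Airy functions, and likewise for the first derivatives. The bounds are uniform on our compact analytic family.

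Replacing $f$ by $Q$ in $\kappa\int\sqrt{(\pm f)_+}\,dr$ changes this integral by a bounded amount, which converges as $\varepsilon\to0$, because $|q-\tau|^{-1/2}$ is integrable.

After multiplication by $\kappa^{1/6}$, the two solutions and their derivatives divided by $\kappa$ are $O\big(W^{-1}\exp(\pm\kappa\int\sqrt{Q_+}\,dr)\big)$. Their Wronskian divided by $\kappa$ is of order one. So the propagator from $s$ to $q\ge s$ satisfies

$$\|\Phi(q,s)\|\le C\,\frac{e^{\kappa\Lambda(s,q,\nu)}}{W(q)W(s)} . \tag{2.6}$$

At $q_2$ only the Bi solution matters, and its direction is $v_+(q_2)+o(1)$. Its coefficient in a given solution is proportional to the Wronskian of that solution with the Ai solution. Evaluate this Wronskian at $q_1$, using

$$\mathrm{Ai}(-x)\sim\pi^{-1/2}x^{-1/4}\cos\big(\tfrac23x^{3/2}-\tfrac\pi4\big).$$

The result is (2.5), with $\ell$ a nonzero multiple of one of the forms $U'/\kappa\pm i\omega(j_*)U$, expressed in terms of $v$. These forms vanish on no nonzero real vector.

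Now allow complex parameters and $R\ne0$. The coefficient matrix in (2.3) changes by $O(1)$, and the vertical segments contribute bounded factors. Since $\int W^{-2}dq$ is bounded, Duhamel's formula with (2.6) and Gronwall's inequality give (2.4). The same formula shows that $R$ contributes only $O(\varepsilon^2|v_1|)$ inside the braces of (2.5).

For $R=0$, the error inside the braces is holomorphic in $(\kappa,q_1/\varepsilon,q_2/\varepsilon,\nu/\varepsilon)$. It is bounded on every polydisc of fixed radius with real centre, and it tends to zero at the real points. By Montel's theorem and the identity theorem, it tends to zero on these polydiscs. ∎

Put $y=w/\sqrt\varepsilon$, and restrict to $|h-h_*|,|\nu-\nu_*|\le\varepsilon^{1/4}$. Below, $o(1)$ denotes a function that tends to zero uniformly on complex polydiscs of a small fixed radius in $(h/\varepsilon,\nu/\varepsilon,\kappa,y)$, centred at the real points considered. All its derivatives in these variables then also tend to zero.

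**Proposition (the peak-to-peak map).** *There are real analytic functions*

$$\theta=\kappa\Theta(h,\nu)+O(\varepsilon^{-1/4}),\qquad G=\kappa D(h,\nu)+O(\varepsilon^{-1/4}) \tag{2.7}$$

*of $(h,\nu,\kappa)$, whose remainders have $h$- and $\nu$-derivatives $O(\varepsilon^{-3/8})$ and $\kappa$-derivatives $o(1)$, with the following property. Fix $M$. Where $|G|\le M$, $\cos\theta\ge1/M$ and $|y|\le M$, the first return of the orbit to $\Sigma\cup S\Sigma$ lies on $\Sigma$ and is given by*

$$\bar\theta=\theta-L\,(G+\log\cos\theta)+o(1),\qquad \bar y=o(1). \tag{2.8}$$

*Proof.* With $q_1$ from Lemma 3 evaluated at $w=0$, define

$$\theta=\kappa\Omega(q_1,\nu)+\arg\ell(v_*),\qquad G=\kappa\Lambda(q_1,h,\nu)+\log\big(|\ell(v_*)|/\varepsilon^2\big).$$

Lemma 3 gives (2.7) on all of $\mathcal D$, and Cauchy's inequality gives the derivative bounds. In particular, up to $o(1)$ in the coefficients,

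$$d\theta=\Theta_h\frac{dh}{\varepsilon}+\Theta_\nu\frac{d\nu}{\varepsilon}+\Theta\,d\kappa,\qquad dG=D_h\frac{dh}{\varepsilon}+D_\nu\frac{d\nu}{\varepsilon}. \tag{2.9}$$

Since $\Theta_h>0$, the pair $(\theta,y)$ is a coordinate system. Cauchy's inequality in $w$ shows that bounded $y$ changes $q_1$ by only $O(\varepsilon^{5/4})$, and so changes $\kappa\Omega$ and $\kappa\Lambda$ by $o(1)$.

Follow the orbit from time $T$ until $q=h+O(\varepsilon)$. The function $\Lambda(q_1,q,\nu)$ first decreases in $q$ and then increases. So the right side of (2.4) is $O(\varepsilon^3)$ at the start, exponentially small near $\tau$, and $O(\varepsilon^2e^{G})$ at the end. By continuation $|v|=O(\varepsilon^2)$ throughout, which justifies (2.3).

On a fixed short interval of $q$ ending at $h+O(\varepsilon)$, write $v=\xi\,(v_+(q)+w\,v_-(q))$. Since $\cos\theta$ is bounded away from zero, (2.5) gives $w=o(1)$ there. From (2.3),

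$$\frac{dw}{dq}=-\frac{2\kappa\sqrt Q}{q-\nu}\,w+O(1),\qquad \frac{d\xi}{dq}=\Big(\frac{\kappa\lambda}{q-\nu}+O(1)\Big)\xi .$$

Hence $w=O(\varepsilon)$ at the end, so $\bar y=O(\sqrt\varepsilon)$. For real data, $\xi$ is positive and increasing. At $q=h+\varepsilon z$ with $z$ bounded, (2.5) reads

$$\xi/\varepsilon^2=\exp\Big(G+\frac{\lambda_*z}{h_*-\nu_*}\Big)\big(\cos\theta+o(1)\big).$$

By Rouché's theorem, the equation $\xi=\varepsilon^2$ has the holomorphic solution

$$z=-\frac{h_*-\nu_*}{\lambda_*}(G+\log\cos\theta)+o(1).$$

By (2.9), $\bar\theta=\theta+\Theta_hz+o(1)$, which is (2.8).

No earlier return occurs. The orbit is near $(0,0,h_*)$ only during its departure and at the end of the slow passage, and in both stages its component along $v_+$ is positive and increasing. ∎

For an integer $n$, let $a_n(\kappa,\nu)$ be the value of $-LG$ at $\theta=2\pi n$, and put $x=\theta-2\pi n$. By (2.9), for bounded $a_n$ and $x$ the map (2.8) becomes

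$$\bar x=F_{a_n}(x)+o(1),\qquad \bar y=o(1),\qquad F_a(x)=a+kx-L\log\cos x . \tag{2.10}$$

Also by (2.9),

$$\frac{\partial a_n}{\partial\kappa}=(1-k)\Theta+o(1),\qquad \frac{\partial a_n}{\partial(\nu/\varepsilon)}=-L\Big(D_\nu-\frac{D_h\Theta_\nu}{\Theta_h}\Big)+o(1). \tag{2.11}$$

We use the following result.

**Berger's theorem** [14, Main Theorem]. *For each $\eta>0$ there are $p_0>-2$ and $b_0>0$ with this property. If $B$ has $C^2$ norm less than $b_0$, then*
$$(x,y)\mapsto(x^2+p,0)+B(x,y,p)$$
*has an ergodic, hyperbolic, physical SRB measure for a set of $p\in[-2,p_0]$ of relative measure greater than $1-\eta$.*

Take $\eta=1/10$. Then $p_0<-1$, because $x^2+p$ has no such measure for $p>-5/4$. The measure lies in $[-3,3]^2$, since other orbits either enter this square or escape.

**Lemma 5 (the window).** *There are constants $a_*$ and $c_1>0$ with the following property for small $\varepsilon$. Let $t$ be $\kappa$ in case (i) and $\nu/\varepsilon$ in case (ii), the other parameter being fixed. Suppose $a_n=a_*$ at $t=t_n$. Then (2.1) has a strange attractor $\mathcal A_n$ for a set of $t\in[t_n-1,t_n+1]$ of measure at least $c_1$. At any one parameter value, the sets $\mathcal A_n$ and $S\mathcal A_n$ for different $n$ are all pairwise disjoint.*

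*Proof.* The map $F_a$ has a critical point $x_c=-\arctan(k/L)$, with $\gamma=F_a''(x_c)/2>0$. We make it periodic with period two.

For a large integer $m$ put $s=\pi/2-2\pi m$, and let $\delta>0$ be the small root of

$$L\log\sin\delta+(1+k)\delta=(1+k)(s-x_c)+L\log\cos x_c .$$

Then $\delta\to0$ as $m\to\infty$. With $a_*=s-\delta-kx_c+L\log\cos x_c$ we have

$$F_{a_*}(x_c)=s-\delta,\qquad F_{a_*}(s-\delta)=x_c .$$

Put $K=F_a'(s-\delta)=k+L\cot\delta\asymp1/\delta$, and rescale by

$$x=x_c+\frac{\hat x}{\gamma K},\qquad a=a_*+\frac{p}{\gamma K(1+K)} .$$

For bounded complex $\hat x$ and $p$, Taylor's formula gives

$$F_a(x)=s-\delta+Z,\qquad Z=(a-a_*)+\frac{\hat x^2}{\gamma K^2}+O(\delta^3)=O(\delta^2),$$

$$F_a(s-\delta+Z)=x_c+(a-a_*)+KZ+O(Z^2/\delta^2).$$

So $F_a^2$ is $\hat x\mapsto\hat x^2+p+O(\delta)$, with the same bound for derivatives. Fix $m$ so that this error is much smaller than $b_0$ in $C^2$. The cosine is positive at both points of the cycle, so the Proposition applies to both steps with a fixed $M$.

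By (2.11), $a_n$ is, up to $o(1)$, an affine function of $t$ with nonzero slope. So $p$ can replace $t$ as the parameter, with bounded distortion. For small $\varepsilon$ the second return map on $|\hat x|,|y|,|p|\le4$ is therefore

$$(\hat x,y)\mapsto(\hat x^2+p,\,0)+B(\hat x,y,p), \tag{2.12}$$

where $B$, extended by a cut-off, has $C^2$ norm less than $b_0$. Berger's theorem gives an SRB measure for a set of $t$ of measure at least $c_1$.

The return map is an area-contracting diffeomorphism onto its image, and the return time is smooth. The suspended measure is therefore an ergodic SRB measure of the flow with exponents $(+,0,-)$. Its basin has positive volume, by absolute continuity of the stable lamination. Call its support $\mathcal A_n$.

The set $\mathcal A_n$ avoids $S\Sigma$. It meets $\Sigma$ only near $\theta=2\pi n+x_c$ and $\theta=2\pi(n-m)+\pi/2$. Since $-\pi/2<x_c<0$, these traces are disjoint for different $n$. Every orbit in $\mathcal A_n$ crosses $\Sigma$, so the disjointness follows. ∎

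**Proof of Theorem 1.** Use case (i), with $\nu=0$ and $\kappa=1/\varepsilon$. We have $G(h_*)=O(\varepsilon^{-1/4})$ and $\partial_hG=(D_h+o(1))/\varepsilon$. So $-LG=a_*$ at some $h=h_*+O(\varepsilon^{3/4})$.

Choose $n$ with $|\theta(h)-2\pi n|\le\pi$. By (2.9), $a_n-a_*=O(1)$. By (2.11) and $k\ne1$, we have $a_n=a_*$ at some $\kappa$ within a bounded distance of $1/\varepsilon$.

This holds for every small $\varepsilon$. By Lemma 5, every sufficiently remote $\kappa$-interval of a certain fixed length contains a set of measure $c_1$ on which two mirror-image attractors coexist. Integrating $|d\beta|=\kappa^{-2}d\kappa$ over these sets proves (a).

For (b), consider $\hat x^2+p$ at $p=-2$. The critical orbit $0\mapsto-2\mapsto2$ lands on a repelling fixed point. The difference between $p^2+p$ and the continuation of that fixed point has derivative $-8/3\ne0$ in $p$.

For large $m$ and small $\varepsilon$, the family (2.12) is as $C^3$-close to the quadratic family as we wish. It therefore generically unfolds a quadratic homoclinic tangency of a dissipative saddle [13, §6.3]. By the Newhouse–Robinson theorem [16, 17], any such unfolding contains parameter intervals in which a residual set has infinitely many sinks. This happens in each of the windows just found. ∎

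### 2.3 Control of Chaos

The constant control moves $\nu$, and so can place the system at the fold of Lemma 2(ii). There $k=1$, and $F_a$ commutes with translation by $2\pi$. This is why many windows occur at once.

**Proof of Theorem 2.** Use case (ii), with $\beta=\varepsilon$. By (2.7) and $D_\nu\ne0$, there is $\nu_\varepsilon=\nu_*+O(\varepsilon^{3/4})$ with $G(h_*,\nu_\varepsilon)=0$. Since $D_h(h_*,\nu_*)=0$, for $|h-h_*|\le\sqrt\varepsilon$ we have

$$\partial_hG(h,\nu_\varepsilon)=\varepsilon^{-1}O(\sqrt\varepsilon)+O(\varepsilon^{-3/8})=O(\varepsilon^{-1/2}).$$

Hence $G(\cdot,\nu_\varepsilon)$ is bounded on this interval, uniformly in $\varepsilon$. Over the same interval, $\theta$ increases by an amount of order $\varepsilon^{-1/2}$. There are therefore $N\asymp\varepsilon^{-1/2}$ integers $n$ with $|a_n(\nu_\varepsilon)|\le C$.

By (2.11), each of these $a_n$ has slope $-LD_\nu+o(1)\ne0$ in $\nu/\varepsilon$. So each takes the value $a_*$ within $O(\varepsilon)$ of $\nu_\varepsilon$. Lemma 5 gives sets

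$$E_n\subset[\nu_\varepsilon-C_1\varepsilon,\ \nu_\varepsilon+C_1\varepsilon],\qquad |E_n|\ge c_1\varepsilon,$$

on which $\mathcal A_n$ exists. The constants $C_1$ and $c_1$ do not depend on $n$ or $\varepsilon$.

Let $\mathcal N(\nu)$ be the number of $n$ with $\nu\in E_n$. Then $\mathcal N\le N$ and $\int\mathcal N\,d\nu\ge c_1\varepsilon N$. The points where $\mathcal N<c_1N/(4C_1)$ contribute at most $c_1\varepsilon N/2$ to this integral. Therefore

$$\Big|\Big\{\nu:\ \mathcal N(\nu)\ge\frac{c_1N}{4C_1}\Big\}\Big|\ge\frac{c_1\varepsilon}{2}.$$

Let $U_\beta$ be the image of this set under $u=-\beta\nu/10$. Since $0<\nu_*<1$, it lies in $(-\beta/10,0)$. Its measure is at least $c_1\beta^2/20$, and the attractors counted by $\mathcal N$ are disjoint by Lemma 5. This proves the first assertion.

For the second, note that $[-2,p_0]$ has length less than $1$. A fixed translation therefore moves it inside $(-3/4,1/4)$, where $\hat x^2+p$ has an attracting fixed point.

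The parameters $p$ of all the windows have the same slope in $\nu/\varepsilon$, up to $o(1)$. One shift of $\nu$ by $O(\varepsilon)$, that is, of $u$ by $O(\beta^2)$, thus performs this translation in all of them at once. For large $m$ and small $\varepsilon$, the attracting fixed point persists in (2.12). Each window that contained $\mathcal A_n$ now contains a stable periodic orbit. ∎

## 3 Conclusion

For small $\alpha\ge0$ and $\beta>0$, the peak-to-peak map of the Newton–Leipnik system near a singular cycle has the explicit form (2.8). This yields strange attractors with physical SRB measures for the uncontrolled system. With a small constant control, it yields at least $c\beta^{-1/2}$ of them at the same parameter value.

The constants $\alpha_0$ and $\beta_0$ are not explicit, and the theorems do not cover the particular parameter values simulated in [2, 6]. For larger $\alpha$ and small $\beta$, the same proofs apply wherever the conclusions of Lemmas 1 and 2 can be checked near one separatrix of the $\beta=0$ system. We have not determined whether the number of strange attractors is also unbounded when $u=0$.
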